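# Exact gradient corrections to the local density approximation in the ground state of the one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading correction to the local density approximation (LDA) for the ground state of the Lieb-Liniger gas at every repulsive coupling. The curvature coefficient $\alpha$ was previously estimated numerically, and the slope coefficient $\beta$ was an open problem. We express both through the solution of one linear integral equation. They depend logarithmically on the wavelength of the potential, and we obtain the constant under the logarithm as well as its prefactor. The result is a nonlocal energy functional with no free parameter. The method is to expand the density form factor of the lowest phonon on a ring to relative order $L^{-2}$, and to match it to the hydrodynamic effective action. At weak coupling $\beta\simeq1/(8\gamma^3)$, which corrects the earlier value zero.

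## I. INTRODUCTION

Cold-atom experiments realize the Lieb-Liniger gas [1] in smooth traps. The density profile is usually computed with the LDA, which replaces the gas at $x$ by a homogeneous gas at chemical potential $\mu-V(x)$. Riggio, Brun, Karevski, Faribault and Dubail [2] proposed to improve on it, in the bulk of the cloud, with the expansion

$$\rho(x)\simeq\rho_{\rm LDA}-\frac{\alpha}{\rho_{\rm LDA}^3}V''-\frac{\beta}{\rho_{\rm LDA}^5}V'^2. \tag{1}$$

We set $\hbar=m=1$. The pair interaction is $c\,\delta(x_i-x_j)$, and $\gamma=c/\rho$.

Ref. [2] related $\alpha$ and $\beta$ to the linear and quadratic static susceptibilities $\tilde\chi(q)$ and $\tilde\phi(q_1,q_2)$. It obtained both coefficients at $\gamma=\infty$, in agreement with free fermions [3], and found $\alpha\simeq1/(4\gamma^2)$ at small $\gamma$. At intermediate coupling it estimated $\alpha$ from a truncated sum of form factors and left $\beta$ open.

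The density response is also known at first and second order in $1/\gamma$ [4,5]. At arbitrary coupling, the leading large-$L$ behavior of form factors is known [6,7]. The gradient correction lies two orders in $1/L$ further, and we know of no earlier formula for it.

We obtain three results, valid for all $\gamma>0$:

1. The exact curvature coefficient, Eq. (17).
2. The exact slope coefficient and the long-wavelength quadratic susceptibility, Eqs. (10) and (11).
3. The leading correction to the LDA in an arbitrary slowly varying potential, Eqs. (6) and (7).

The main idea is that the effective action leaves one function of $\mu$ undetermined, and that one finite-size form factor suffices to fix it. Fixing field-theory constants in this way is an idea of Ref. [8].

The finite-size formulas (14) and (15) are derived from the Bethe Ansatz alone. To pass from them to the infinite gas and to general potentials, we make the standard assumption that long wavelengths are governed by a local hydrodynamic action. That step is a field-theory derivation, not a mathematical theorem.

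Section II gives the general form of the coefficients, and Section III computes them. Section IV treats the limiting cases, and Section V compares the result with independent calculations. The form factor is evaluated in the appendices.

## II. THE COEFFICIENTS $\alpha$ AND $\beta$ FROM THE EFFECTIVE ACTION

### A. The homogeneous gas

Let $Q$ be the Fermi rapidity and $k(\lambda)=c/[\pi(\lambda^2+c^2)]$. The resolvent of Lieb's equation solves

$$R(\lambda,\lambda')-\int_{-Q}^Qk(\lambda-\lambda'')R(\lambda'',\lambda')\,d\lambda''=k(\lambda-\lambda').$$

We write

$$r(\lambda)=R(\lambda,Q),\qquad a=r(Q),\qquad b=r(-Q),\qquad \dot b=db/dQ. \tag{2}$$

Let $Z$ and $Y$ solve the same equation with right-hand sides $1$ and $\lambda$. The density, Luttinger parameter and sound velocity are [9]

$$\rho=\int_{-Q}^Q\frac{Z\,d\lambda}{2\pi},\qquad K=Z(Q)^2,\qquad v=\frac{Y(Q)}{Z(Q)}=\frac{\pi\rho}K.$$

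Differentiating the integral equations gives identities of a familiar type (see [10]):

$$\begin{aligned}
&(\partial_\lambda+\partial_{\lambda'})R=r(-\lambda)r(-\lambda')-r(\lambda)r(\lambda'),\\
&Z'=\sqrt K\,[r(-\lambda)-r(\lambda)],\qquad Y'=Z-Y(Q)[r(\lambda)+r(-\lambda)],\\
&\frac{d\rho}{dQ}=\frac K\pi,\qquad b=\frac{\partial_\rho K}{4\pi},\qquad \dot b=2ab-2r'(-Q).
\end{aligned}\tag{3}$$

In particular $r'(Q)=(b^2-a^2)/2$ and $R(\lambda,\lambda)=a+\int_\lambda^Q[r(t)^2-r(-t)^2]\,dt$.

We also need the transforms

$$G(w)=\frac1{w-Q}+\int_{-Q}^Q\frac{r(\lambda)\,d\lambda}{w-\lambda},\qquad S(w)=\frac{G(w+ic)+G(w-ic)}2, \tag{4}$$

and $h(\lambda)=\operatorname{Re}G(\lambda+i0)$. The equation for $r$ states that $G(w\pm ic)=S(w)\mp i\pi r(w)$.

### B. The energy at second order in gradients

Let $V$ vary on a large length $\ell$, with $\mu-V>0$ everywhere. The leading Lagrangian of the phase field $\theta$ is $P(\mu-V-\partial_t\theta-\frac12\theta'^2)$, where $P$ is the pressure [11]. Its static value is the LDA energy, of order $\ell$.

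There are two contributions of order $1/\ell$. The first comes from terms with two extra derivatives. On the static solution they all reduce, after integration by parts, to $\frac12\kappa(\mu-V)V'^2$, with an unknown function $\kappa$. The second is the zero-point energy $E_C$ of the phonons. Higher loops carry further powers of $\ell^{-2}$, and a smooth $V$ does not supply the momentum $2\pi\rho$ needed for backscattering.

The phonons form an inhomogeneous Luttinger liquid [12], with Lagrangian $\frac K{2\pi}[(\partial_t\theta)^2/v-v\theta'^2]$. Introduce

$$d\tau=dx/v(x),\qquad u=\tfrac12\ln K(x),\qquad W=\partial_\tau u.$$

At imaginary frequency $\omega$, the mode equation for $\sqrt K\theta=\psi_1+\psi_2$ becomes

$$(\partial_\tau-\omega\sigma_z-W\sigma_x)\psi=0. \tag{5}$$

On the line, with $V$ of compact support, the fluctuation determinant is the Jost function [13]. This is the growth factor of $\psi_1$ relative to $e^{\omega\tau}$. In terms of $\mathcal R=\psi_2/\psi_1$, the grand potential is therefore

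$$\Omega[V]=\int dx\Big[-P(\mu-V)+\tfrac12\kappa(\mu-V)V'^2\Big]+E_C, \tag{6}$$

$$E_C=\int_0^\Lambda\frac{d\omega}{2\pi}\int d\tau\,W\mathcal R,\qquad \partial_\tau\mathcal R=W(1-\mathcal R^2)-2\omega\mathcal R, \tag{7}$$

with $\mathcal R(-\infty)=0$ and a cutoff $\Lambda\gg v/\ell$. Power divergences are absorbed in $P$. The density is $\rho(x)=\delta\Omega/\delta V(x)$.

At large $\omega$ we have $\mathcal R\simeq W/2\omega$. The cutoff thus enters $E_C$ as $\frac12\ln\Lambda\int A\,V'^2dx$, where

$$A=\frac{v(\partial_\mu u)^2}{2\pi}=\frac{2b^2}{\pi v}.$$

This dependence is compensated by that of $\kappa$.

### C. General form of $\alpha$

Solving Eq. (7) to first order in $W$ gives

$$E_C=\frac v{4\pi}\int\frac{dq}{2\pi}\,q^2\mathcal L_q|u_q|^2+O(W^4),\qquad \mathcal L_q=\ln\frac{2\Lambda}{v|q|}. \tag{8}$$

Here $v$ is the unperturbed velocity, and $u$ is Fourier transformed in the variable $v\tau$. At second order in $V$,

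$$\tilde\chi(q)=-\frac K{\pi v}+\frac{q^2}{\rho^3}\,\alpha(q)+o(q^2),\qquad \alpha(q)=\rho^3\,(\kappa+A\mathcal L_q). \tag{9}$$

If $A=0$, this is the coefficient of Ref. [2]. Otherwise $\alpha$ depends on the wavelength, and Eq. (1) must be replaced by Eq. (6).

### D. General form of $\beta$

Equation (8) also contains all terms cubic in $V$. Put $u_n=\partial_\mu^nu$ and $\vartheta=-\partial_\mu\ln v$. As a function of $v\tau$,

$$\delta u=-u_1V+\tfrac12u_2V^2-u_1\vartheta\,V'\!\int^xV+O(V^3).$$

We insert this in Eq. (8), symmetrize over $q_1+q_2+q_3=0$, and differentiate Eq. (6) with respect to $V$. With $\mathcal L_i=\mathcal L_{q_i}$ and sums over $i=1,2,3$,

$$\tilde\phi=\frac{\partial_\mu^2\rho}2-\frac{\partial_\mu\kappa}4\sum q_i^2-\frac v{4\pi}\Big[(u_1u_2+2u_1^2\vartheta)\sum q_i^2\mathcal L_i-u_1^2\vartheta\frac{\sum q_i^5\mathcal L_i}{q_1q_2q_3}\Big].$$

Now eliminate $\kappa$ with Eq. (9), and use $\sum q_i^5=\frac52q_1q_2q_3\sum q_i^2$. The cutoff drops out:

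$$\tilde\phi(q_1,q_2)=\frac{\partial_\mu^2\rho}2+\frac{\sum q_i^2\beta(q_i)}{2\rho^5}+\frac{A\,\partial_\mu\ln v}4\Big[\frac{2\sum q_i^5\ln|q_i|}{q_1q_2q_3}-\sum q_i^2(1+5\ln|q_i|)\Big], \tag{10}$$

$$\boxed{\;\beta(q)=\frac{K^2}{2\pi^2}\big[3\alpha(q)-\rho\,\partial_\rho\alpha(q)\big].\;} \tag{11}$$

The derivative is taken at fixed $q$ and $c$. The bracket in Eq. (10) does not depend on the unit of length, and it vanishes when one $q_i$ does. For $A=0$ we recover the definition $\beta=\rho^5\partial_{q_1}\partial_{q_2}\tilde\phi$ of Ref. [2].

## III. BETHE ANSATZ PROCEDURE TO OBTAIN $\alpha$

We compute in two ways the susceptibility $\tilde\chi_L$ of $N=\rho L$ atoms on a ring, at the lowest wavevector $q=2\pi/L$.

### A. From the effective action

The operator (5) now acts on a circle of length $T=\oint dx/v(x)$. Expanding its determinant in the Fourier coefficients $W_n$ gives

$$E_C=-\frac\pi{6T}+\frac T{2\pi}\sum_n|W_n|^2\int_0^\Lambda d\omega\,\frac{2\omega\coth(\omega T/2)}{4\omega^2+(2\pi n/T)^2}.$$

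By Binet's formula for the digamma function, the integral for $n=\pm1$ equals $\frac12(\mathcal L_q+\ln2+\gamma_E-1)$, where $\gamma_E$ is Euler's constant.

The first term also depends on $V$. At fixed $N$,

$$T=\frac Lv+\frac12\,\partial_\rho^2(1/v)\oint\delta\rho^2dx,\qquad \delta\rho=-\frac{KV}{\pi v}.$$

This adds $q^2K^2\partial_\rho^2(1/v)/24\pi^3$ to the susceptibility. Evaluating the derivative with Eq. (3), we find

$$\tilde\chi_L=-\frac K{\pi v}+\frac{q^2\alpha(q)}{\rho^3}+\frac{q^2}{\pi v}\Big[2b^2(\ln2+\gamma_E-1)+\frac1{12v^2}-\frac b{3v}+\frac{\dot b}6\Big]. \tag{12}$$

### B. From the eigenstates

Let $\varepsilon_n$ be the excitation energies at momentum $q$, and $F_n=\langle n|\rho(0)|0\rangle$. Then

$$\tilde\chi_L=-2L\sum_n\frac{|F_n|^2}{\varepsilon_n},\qquad \sum_n\varepsilon_n|F_n|^2=\frac{\rho q^2}{2L}. \tag{13}$$

The lowest state is obtained by raising the largest Bethe integer by one. Let $\Delta=q/\sqrt K$ be the spacing of rapidities at the Fermi points. In Appendices A and B we derive

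$$\varepsilon_1=vq\Big\{1+\Delta^2\Big[\frac av-2ab+b^2\Big]+o(L^{-2})\Big\}, \tag{14}$$

$$|F_1|^2=\frac K{L^2}\Big\{1+\Delta^2\Big[\mathcal I-2b^2\Big(\ln\frac{2Q}\Delta+\gamma_E\Big)-\Big(1+\frac{\pi^2}3\Big)a^2-\frac{5b^2}6-\frac{\dot b}{12}\Big]+o(L^{-2})\Big\}. \tag{15}$$

With $h_\xi=\int_{-Q}^{Q-\xi}r\,d\lambda/(Q-\lambda)$, the constant $\mathcal I$ is

$$\begin{aligned}
\mathcal I=\lim_{\xi\to0}\Big\{&\int_{-Q+\xi}^{Q-\xi}d\lambda\Big[\frac{R(\lambda,\lambda)}2(h^2-S^2)-rh'-\frac{r'h}2+\frac{rS'}2+\frac r{2(Q-\lambda)^2}\Big]\\
&-\frac{2a}\xi+\frac{h_\xi^2}2+2b^2\ln\frac{2Q}\xi\Big\}+\frac{S(Q)^2+S'(Q)}2 .
\end{aligned}\tag{16}$$

The limit is finite because $2r'(Q)=b^2-a^2$.

The lowest state exhausts the sum rule in Eq. (13) up to a fraction $O(L^{-2}\ln L)$. States above the energy $vq\ln L$ therefore contribute only $O(L^{-2}/\ln L)$ to $\tilde\chi_L$.

Below that energy the states are phonon states. Only pairs matter at our order, since each further phonon costs a factor $1/L$ in amplitude. A pair has momenta $(j+1)q$ and $-jq$, with $j\ge1$, and energy $\varepsilon=(2j+1)vq$. Such pairs form the known high-frequency tail of the structure factor [14].

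To find their weight, write $\delta\rho=J_R+J_L$ and $\theta'=v(J_R-J_L)/\rho$. The quadratic part of the momentum flux, $\rho\theta'^2+v\,\partial_\rho v\,\delta\rho^2$, contains the term $-2v^2(\partial_\rho\ln K)J_RJ_L$. A phonon of index $j$ has amplitude $\sqrt{Kj}/L$. Conservation of mass and momentum then gives

$$(\varepsilon^2-v^2q^2)F=-2q^2v^2\,\partial_\rho K\,\frac{\sqrt{j(j+1)}}{L^2},\qquad |F|^2=\frac K{L^2}\frac{\Delta^2b^2}{j(j+1)}.$$

Since $\sum_{j\ge1}[j(j+1)(2j+1)]^{-1}=3-4\ln2$, the pairs add $-q^2b^2(3-4\ln2)/\pi v$ to $\tilde\chi_L$.

### C. Extracting $\alpha$

Equating Eqs. (12) and (13) gives our main result:

$$\boxed{\;\alpha(q)=\frac{K\rho^2}{\pi^2}\Big[2b^2\ln\frac{4Q\sqrt K}{|q|}-\mathcal I+\Big(1+\frac{\pi^2}3\Big)a^2-2ab+\frac{5b^2}6-\frac{\dot b}{12}+\frac{3a+b}{3v}-\frac1{12v^2}\Big].\;} \tag{17}$$

It involves only the function $r(\lambda)$ and integrals of it. The coefficient of $\ln(1/|q|)$ is $K(\gamma\,\partial_\gamma K)^2/8\pi^4$.

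Equation (11) now gives $\beta$ at every coupling. The functional (6) is also complete, since $\kappa$ equals $\alpha(q)/\rho^3$ evaluated at $q=2\Lambda/v$.

## IV. LIMITING CASES

### A. Near the Tonks-Girardeau limit

Up to $O(c^{-3})$ the kernel is constant, so that

$$Z=1+\frac2\gamma,\qquad R=a=b=\frac Z{\pi c},\qquad \dot b=2a^2,\qquad \frac1v=\frac1Q+2a.$$

To the accuracy needed,

$$h=\frac1{\lambda-Q}+a\ln\frac{Q+\lambda}{Q-\lambda},\qquad S=\frac{\lambda-Q}{c^2}.$$

Equation (16) then gives $\mathcal I=-a/Q+2\pi^2a^2/3$. Through order $\gamma^{-2}$,

$$\pi^4\alpha=-\frac1{12}+\frac4{3\gamma}+\frac1{\gamma^2}\Big(16-\frac{\pi^2}3+2\ln\frac{4\pi\rho}{|q|}\Big), \tag{18}$$

$$\pi^6\beta=-\frac18+\frac1{3\gamma}+\frac1{\gamma^2}\Big(\frac{44}3-\frac{\pi^2}6+\ln\frac{4\pi\rho}{|q|}\Big). \tag{19}$$

The leading terms are those of Refs. [2,3].

### B. Quasi-condensate regime

Here $K\simeq\pi/\sqrt\gamma$, and the logarithm in Eq. (17) has the coefficient $\gamma^{-3/2}/32\pi$. It is subleading compared with the Bogoliubov value $\alpha\simeq1/(4\gamma^2)$ [2]. Inserting that value in Eq. (11) gives

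$$\beta\simeq\frac1{8\gamma^3}. \tag{20}$$

The Gross-Pitaevskii equation $c\rho=\mu-V+(\sqrt\rho)''/2\sqrt\rho$ confirms this. One iteration yields

$$\rho=\rho_{\rm LDA}-\frac{V''}{4c^2\rho}-\frac{V'^2}{8c^3\rho^2}.$$

The argument for $\beta=0$ in Ref. [2] uses a symmetry of the quadratic Bogoliubov Hamiltonian. The cubic part of the quantum pressure breaks that symmetry.

## V. COMPARISON WITH INDEPENDENT CALCULATIONS

**The logarithm.** The coefficient of $\ln L$ in Eq. (12) comes from the phonon determinant. That in Eq. (15) comes from products over Bethe roots. The matching cannot adjust either one, and they agree at every $\gamma$.

**Order $1/\gamma$.** In the fermionic dual [4], the first-order energy density is $-(2/c)(\rho\,t-\rho'^2/4)$. Here $t=\pi^2\rho^3/3-\rho'^2/12\rho+\rho''/3$ is twice the free kinetic energy density. The total gradient energy is thus $(-1/24\rho+4/3c)\rho'^2$. It gives

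$$\pi^4\alpha=K^4\Big(-\frac1{12}+\frac8{3\gamma}\Big)=-\frac1{12}+\frac4{3\gamma}+O(\gamma^{-2}),$$

in agreement with Eq. (18).

**Order $1/\gamma^2$.** Equations (14) and (15) predict that the lowest state misses the fraction

$$\Delta^2a^2\Big(2\ln N+2\gamma_E+1-\frac{\pi^2}3\Big) \tag{21}$$

of the sum rule. At this order the missing weight lies in states with two particle-hole pairs. For these $|F|^2=4q^4\mathcal C_2^2/c^2L^4$, where $\mathcal C_2$ is the Cauchy determinant of the particle and hole momenta [5].

One fermion moves right by $j+1$ steps from depth $0\le i\le j$ below the right Fermi point. Another moves left by $j$ steps from depth $0\le i'<j$ below the left one. With $d=N-1-i-i'\ge1$, this state carries the fraction

$$\Delta^2a^2\Big[\frac1{j(j+1)}-\frac1{(j+d)(j+d+1)}\Big]^2\frac\varepsilon{\varepsilon_1}.$$

For $j\le M\ll N$ we have $\varepsilon/\varepsilon_1=2j+1$, and the sum is $2\ln M+2\gamma_E-1$ in units of $\Delta^2a^2$. For $j>M\gg1$ we have $\varepsilon/\varepsilon_1=2j(j+d)/N$. Integrating first at fixed $y=1+d/j$ gives

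$$-2\int_1^{N/M}y(1-y^{-2})^2\ln(1-y^{-2})\,dy=2\ln\frac NM+2-\frac{\pi^2}3.$$

The total is exactly Eq. (21), including the constant.

**Weak coupling.** The Szegő-Kac formula gives $a\simeq\pi/6c$, and Eq. (3) gives $b\simeq1/8v$. Equation (14) becomes $\varepsilon_1=vq(1+q^2/8v^2)$, which is the Bogoliubov dispersion.

**Published numerics.** For $q=0.1\rho$, the truncated series (18) changes sign at $\gamma\approx26$. Ref. [2] found $\gamma\approx28$ from fits at comparable wavevectors.

## VI. CONCLUSION

The leading correction to the ground-state LDA consists of a phonon zero-point energy and one local term, which the Bethe Ansatz fixes exactly. This gives $\alpha$ and $\beta$ at every coupling, with no sum over form factors and no fit. The result applies in the bulk of the cloud and does not cover its edges. Matching Eq. (14) separately should also determine the time-dependent gradient term, which enters the frequencies of collective modes.

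## APPENDIX A: A SYMMETRIC FORMULA FOR THE FORM FACTOR

Take polynomials $U(w)=\prod_{j=1}^N(w-\zeta_j)$ and $d(w)$ of degree $N-1$. Let $s_j$ be the residues of $d/U$, and write $\zeta_{jl}=\zeta_j-\zeta_l$. Define

$$D(w)=i\Big[\frac dU(w+ic)-\frac dU(w-ic)\Big]=2\pi\sum_js_jk(w-\zeta_j),$$

$$M_{jl}=\delta_{jl}\frac{D(\zeta_j)}{s_j}-2\pi k(\zeta_{jl}).$$

The matrix $M$ is symmetric and annihilates $s$. Its adjugate is therefore $\Theta\,ss^T$ for some number $\Theta$. Put

$$I[U,d]=\Theta\prod_js_j\prod_{j<l}(\zeta_{jl}^2+c^2).$$

This quantity is homogeneous in $d$.

Let two Bethe states have roots $\lambda_j$ and $\eta_j$, polynomials $U_\lambda$ and $U_\eta$, and momentum difference $q$. Take $U=U_\lambda$ and $d=U_\eta-U_\lambda$. Slavnov's formula [15], in the form (2.12) of Ref. [16], reads

$$\langle\eta|\rho(0)|\lambda\rangle=q\prod_{j,l}\frac{\lambda_{jl}+ic}{\eta_j-\lambda_l}\;\frac{\prod_jiD(\lambda_j)}{iD(\lambda_0)}\,\det\Big[\delta_{jl}-\frac{2\pi s_j}{D(\lambda_j)}\big(k(\lambda_{jl})-k(\lambda_0-\lambda_l)\big)\Big],$$

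with $\lambda_0$ arbitrary. The squared norm is $c^N\prod_{j<l}(1+c^2/\lambda_{jl}^2)\det\mathcal G_\lambda$, where

$$\mathcal G_{\lambda,jl}=2\pi[\delta_{jl}y_\lambda'(\lambda_j)-k(\lambda_{jl})],\qquad y_\lambda(w)=\frac{Lw}{2\pi}+\frac1\pi\sum_j\arctan\frac{w-\lambda_j}c.$$

Up to row factors, Slavnov's matrix is $M$ plus a rank-one term. Its determinant is $\Theta D(\lambda_0)\sum_js_j\prod_j[s_j/D(\lambda_j)]$, and $\sum_js_j=-q$. With $\mathcal C=\det[1/(\eta_j-\lambda_l)]$, we obtain

$$|F|^2=\frac{q^4\,\mathcal C^2\,I[U_\lambda,d]^2}{\det\mathcal G_\lambda\det\mathcal G_\eta\prod_{j<l}(\lambda_{jl}^2+c^2)(\eta_{jl}^2+c^2)}. \tag{A1}$$

Hermiticity implies $I[U_\lambda,d]^2=I[U_\eta,d]^2$. As $L\to\infty$ at fixed $N$ and $c$, pairs of Bethe solutions become dense among pairs of real root sets. This rational identity therefore holds for all root sets. By homogeneity, $I[U+td,d]^2$ is independent of $t$. The invariance is analogous to the freedom of mixing the two solutions of Baxter's equation [17].

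We may thus evaluate $I$ at $U=(U_\lambda+U_\eta)/2$, whose roots we call $\zeta_j$ from now on. This choice removes all first-order terms from the determinant. Put $f=\ln(U_\eta/U_\lambda)$ and $\nu=y_\lambda-y_\eta$. Then

$$\frac dU=2\tanh\frac f2,\qquad D(w)=\frac{-2\sin\pi\nu(w)}{\cosh\frac{f(w+ic)}2\cosh\frac{f(w-ic)}2}. \tag{A2}$$

Define $\Xi=\Theta\prod_j[s_j/D(\zeta_j)]$ and the functional $n_\lambda[\varphi]=\sum_j\varphi(\lambda_j)/y_\lambda'(\lambda_j)$. For a functional $n$, let $kn$ denote the operator $\varphi\mapsto n[k(w-\cdot)\varphi]$. Using $\cosh^2(f/2)=U^2/U_\lambda U_\eta$, Eq. (A1) becomes

$$|F|^2=\frac{q^4X\,\Xi^2\,e^{-E_\lambda-E_\eta}}{\det(1-kn_\lambda)\det(1-kn_\eta)}\prod_j\frac{\sin^2\pi\nu(\zeta_j)}{\sin\pi\nu(\lambda_j)\sin\pi\nu(\eta_j)}, \tag{A3}$$

$$X=\mathcal C^2\prod_j\frac{\sin\pi\nu(\lambda_j)\sin\pi\nu(\eta_j)}{\pi^2y_\lambda'(\lambda_j)y_\eta'(\eta_j)}.$$

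Here $E_\lambda=\iint\ln|x-x'+ic|\,d\sigma\,d\sigma'$ with $\sigma=\sum_j(\delta_{\zeta_j}-\delta_{\lambda_j})$, and $E_\eta$ is defined likewise. Equation (A3) is exact.

## APPENDIX B: EXPANSION FOR THE LOWEST STATE

Now $\lambda$ is the ground state, with Bethe integers $I_j=j-(N+1)/2$, and $\eta$ is the lowest state of momentum $q$. We abbreviate

$$p=b-a,\qquad r_1=\frac{r'(Q)}a,\qquad r_2=\frac{r''(Q)}a,\qquad r_-'=r'(-Q),\qquad R_{12}=\partial_\lambda\partial_{\lambda'}R(Q,Q).$$

Equation (3) gives $Z'(Q)/Z(Q)=p$ and $p_2\equiv Z''(Q)/Z(Q)=-r'(Q)-r_-'$.

The symbol $\oint$ includes the factor $dw/2\pi i$. Its contour is fixed and encircles $[-Q,Q]$ closely enough that $r$, which is positive on that interval, has no zero inside.

### 1. Interpolation and energy

For $0\le t\le1$, let $y_t=y_\lambda-t\nu$, and define $x_j(t)$ by $y_t(x_j)=I_j+t\delta_{jN}$. Put

$$n_t[\varphi]=\sum_j\frac{\varphi(x_j)}{y_t'(x_j)},\qquad \bar n=\int_0^1n_t\,dt,\qquad e[\varphi]=\int_0^1\frac{\varphi(x_N)}{y_t'(x_N)}\,dt.$$

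Since $dx_j/dt=(\nu+\delta_{jN})/y_t'$, any smooth $\Phi$ obeys

$$\sum_j[\Phi(\eta_j)-\Phi(\lambda_j)]=\bar n[\nu\Phi']+e[\Phi']. \tag{B1}$$

Let $\bar R,\bar Z,\bar Y$ be the analogues of $R,Z,Y$ with $\bar n$ in place of the integral. Taking $\Phi(x)$ to be $\arctan[(w-x)/c]$, $x$ and $x^2/2$ gives the exact relations

$$\nu=\bar Re,\qquad q=e[\bar Z],\qquad \varepsilon_1=e[\bar Y].$$

At leading order $e=\Delta\delta_Q$ and $\nu=\Delta r$. Taking $\Phi(x)=\ln(w-x)$ gives $f\simeq-\Delta G$.

Define the edges by $y_t(Q_\pm)=\pm N/2$. The Euler-Maclaurin formula gives

$$n_t[\varphi]=\int_{Q_-}^{Q_+}\varphi\,d\lambda+\Delta^2\Big[\Big(t-\frac1{24}\Big)(\varphi'-p\varphi)(Q)+\frac{(\varphi'+p\varphi)(-Q)}{24}\Big]+O(L^{-3}).$$

Up to $O(L^{-3})$ this is affine in $t$, with slope $O(L^{-2})$. To the same accuracy, $\bar n=n_{1/2}$ and the denominator of Eq. (A3) equals $\det(1-k\bar n)^2$. Likewise $\bar Z=2\pi y'/L$, where $y=y_{1/2}$.

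The same summation in the Bethe equations shifts $y$ by $-\Delta[11r(\lambda)+r(-\lambda)]/24$. The edges therefore move by

$$\delta Q_+=\frac{\Delta^2(11a+b)}{24},\qquad \delta Q_-=\frac{\Delta^2(a+11b)}{24}.$$

Denote values at $Q_+$ by a subscript $+$. For $\varphi=Z$ or $Y$, first-order perturbation of the integral equation gives

$$\begin{aligned}
\bar\varphi_+-\varphi(Q)={}&\delta Q_+(a\varphi+\varphi')(Q)-\delta Q_-\,b\,\varphi(-Q)\\
&+\frac{11\Delta^2}{24}[(r\varphi)'-pr\varphi](Q)+\frac{\Delta^2}{24}[(r\varphi)'+pr\varphi](-Q).
\end{aligned}$$

With Eq. (3), this yields

$$\frac{\bar Z_+}{\sqrt K}=1+\Delta^2\Big[-\frac{11p^2}{48}+\frac{bp+r_-'}{24}\Big],$$

$$\frac{\bar Y_+}{v\bar Z_+}=1+\frac{\Delta^2}{12}\Big[\frac{11a+b}v-21ab+9b^2-r_-'\Big].$$

The functional $e$ averages over a unit interval in $y$ centered on $Q_+$. Up to relative order $L^{-3}$,

$$e[\varphi]=q\Big(1+\frac{\partial_y^2}{24}\Big)\frac\varphi{\bar Z}\Big|_+,\qquad \partial_y^2=\Delta^2(\partial_\lambda^2-p\,\partial_\lambda).$$

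Equation (3) gives $\partial_y^2(Y/Z)=2v\Delta^2(r_-'-p/v+3pb)$. Inserting this in $\varepsilon_1=e[\bar Y]$ yields Eq. (14).

The same formulas give

$$\frac{q^4\nu_+^2}{4\pi^2e[\nu]^2}=\frac K{L^2}(1+\Delta^2T_1),\qquad T_1=-\frac{11p^2}{24}+\frac{bp+r_-'}{12}-\frac{r_2-3pr_1+3p^2-p_2}{12}. \tag{B2}$$

### 2. The determinant

Let $m[\varphi]=2\pi\oint\varphi\,d/(UD)$. On the nodes $\zeta_j$, the operator $1-km$ is the matrix $M\operatorname{diag}[s_j/D(\zeta_j)]$, and $D$ is its null vector. A rank-one perturbation therefore gives

$$\det[1-k(m+z\,e\otimes e)]=-\frac{z\,\Xi\,e[D]^2}{2\pi}. \tag{B3}$$

By Eq. (A2), $D=-2\pi\nu\,[1+\Delta^2(\pi^2r^2-3S^2)/12]$. By Eq. (B1), $-\oint\varphi f/\nu=\bar n[\varphi]+e[\varphi/\nu]$ exactly. Hence

$$m=\bar n+\frac{e\otimes e}{e[\nu]}+n',$$

where the bilinear form $n'$ is of order $L^{-2}$:

$$n'[\varphi\psi]=\frac{\Delta^2a}{12}\Big(\frac\varphi r\Big)'\Big(\frac\psi r\Big)'\Big|_Q-\frac{\Delta^2}{12}\oint\varphi\psi\,\frac{G^3+\pi^2r^2G-3GS^2}r.$$

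The first term comes from the variance $\Delta^2/12$ of the average $e$.

The left side of Eq. (B3) factorizes into $\det(1-k\bar n)\det(1-\bar Rn')$ times a factor affine in $z$. That factor vanishes at $z=0$, which forces it to equal $-z\,e[\nu]$. Therefore

$$\frac{\Xi^2}{\det(1-k\bar n)^2}=\frac{1+\Delta^2T_2}{4\pi^2e[\nu]^2},$$

$$T_2=S(Q)^2-\frac{\pi^2a^2}3-\frac{R_{12}}{6a}+\frac{r_1^2}6+\frac16\oint R(w,w)\frac{G^3+\pi^2r^2G-3GS^2}r. \tag{B4}$$

### 3. The smooth factors

At leading order, the measure in each of $E_\lambda$ and $E_\eta$ is, up to sign, half of the measure in Eq. (B1). The logarithm of the last product in Eq. (A3) is $-2\oint(\ln\sin\pi\nu)'\ln\cosh(f/2)$. Together these factors give $1+\Delta^2T_3$, with

$$T_3=\frac12\Big[S'(Q)+\int_{-Q}^QrS'\,d\lambda\Big]-\frac14\oint\frac{r'G^2}r. \tag{B5}$$

### 4. The product $X$

We first evaluate $X$ with $y$ as the coordinate. The roots then lie at $I_j-\nu/2$ and $I_j+\delta_{jN}+\nu/2$. The function $\nu$ is $O(L^{-1})$, and each $y$-derivative costs another $L^{-1}$. Write $\nu_j$ for its value at $y=I_j$, and use the product form of $\mathcal C$.

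Up to $O(L^{-3})$, the factors with $j,l<N$ contribute to $\ln X$

$$\sum_{j\ne l}\frac{\nu_j\nu_l}{(j-l)^2}-\frac{\pi^2}3\sum_j\nu_j^2=-\frac12\sum_{j\ne l}\frac{(\nu_j-\nu_l)^2}{(j-l)^2}-\sum_j\nu_j^2[\psi_1(j)+\psi_1(N-j)],$$

where $\psi_1$ is the trigamma function. The diagonal factor $j=N$ contributes

$$\ln\nu_+^2+\tfrac14\partial_y^2\ln\nu-2\nu_++\Big(1-\frac{\pi^2}3\Big)\nu_+^2.$$

The factors coupling $N$ to the other roots contribute

$$2\sum_{n=1}^{N-1}\frac{\nu_{N-n}}{n(n+1)}+\Big(\frac{\pi^2}3-1\Big)\nu_+^2.$$

After subtracting the edge singularities, all these sums are Riemann sums. The singular parts follow from

$$\sum_{j\le M}\psi_1(j)\simeq\ln M+\gamma_E+1,\qquad \sum_{n\le M}\frac{n+\frac12}{n(n+1)}\simeq\ln M+\gamma_E-\frac12.$$

They amount to logarithmic cutoffs at distances $e^{-1-\gamma_E}$ and $e^{1/2-\gamma_E}$ from the edges.

Returning to the coordinate $\lambda$ adds to $\ln X$ the integral of $\ln[(\lambda-\lambda')/(y-y')]$ against two copies of the measure in Eq. (B1). This has three effects:

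- It converts the finite-part integrals from $y$ to $\lambda$.
- It adds $-\Delta^2ap$, because $1/[y(Q)-y(Q-\xi)]=\Delta/\xi+\Delta p/2+O(\xi)$.
- Its edge-edge part is $-\Delta^2/6$ times the Schwarzian derivative of $y$, which is $p_2-3p^2/2$.

Thus $X=\nu_+^2(1+\Delta^2T_4)$, with

$$T_4=\frac{r_2-r_1^2-pr_1}4-\frac{p_2}6+\frac{p^2}4-ap+J_1(\Delta e^{-1-\gamma_E})+2J_2(\Delta e^{1/2-\gamma_E}), \tag{B6}$$

$$J_1(\xi)=-\int_{-Q+\xi}^{Q-\xi}r\Big[h'+\frac1{(Q-\lambda)^2}\Big]d\lambda,\qquad J_2(\xi)=\int_{-Q}^{Q-\xi}\frac{r\,d\lambda}{(Q-\lambda)^2}-\frac a\xi.$$

As $\xi\to0$, these behave as $(a^2+b^2)\ln\xi$ and $\frac12(b^2-a^2)\ln\xi$, plus constants. The last two terms of $T_4$ therefore equal

$$J_1(\xi)+2J_2(\xi)+2b^2\Big(\ln\frac\Delta\xi-\gamma_E\Big)-\frac{3a^2+b^2}2. \tag{B7}$$

### 5. Collecting the terms

Shrink the contour onto the cut, where $G=h\mp i\pi r$, and onto a circle of radius $\xi$ around $Q$. On that circle,

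$$G=\frac1{w-Q}-r(w)\ln\frac{w-Q}\xi+h_\xi-J_2(\xi)(w-Q)+\dots$$

For analytic $\varphi$ and $\xi\to0$, this gives

$$\begin{aligned}
\oint\frac{\varphi G}r&=\int\varphi+\frac\varphi a,\\
\frac12\oint\frac{\varphi G^2}r&=\int\varphi h+\frac12\Big(\frac\varphi r\Big)'+\frac{h_\xi\varphi}a,\\
\frac13\oint\varphi\Big(\frac{G^3}r+\pi^2rG\Big)&=\int\varphi h^2-\frac\varphi\xi+\frac16\Big(\frac\varphi r\Big)''+h_\xi\Big(\frac\varphi r\Big)'+\frac\varphi a\big(h_\xi^2-J_2\big).
\end{aligned}$$

The integrals run from $-Q$ to $Q-\xi$, and the other terms are evaluated at $Q$. For $\varphi=R(w,w)$, we have $(\varphi/r)'=r_1$ and $(\varphi/r)''=r_2+2R_{12}/a-2r_1^2$. For $\varphi=r'$, we have $(\varphi/r)'=r_2-r_1^2$.

In $T_1+T_2+T_3+T_4$, all terms containing $r_1$, $r_2$ or $R_{12}$ cancel. The remaining terms in $p$, $p_2$ and $r_-'$ combine to

$$-\frac{11p^2}{24}+\frac{bp+r_-'-p_2}{12}-ap=\frac{a^2}2-\frac{b^2}3-\frac{\dot b}{12}.$$

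Adding Eq. (B7), the term $-\pi^2a^2/3$, and the remaining integrals and edge values, we find

$$\sum_{i=1}^4T_i=\mathcal I-2b^2\Big(\ln\frac{2Q}\Delta+\gamma_E\Big)-\Big(1+\frac{\pi^2}3\Big)a^2-\frac{5b^2}6-\frac{\dot b}{12}.$$

This is Eq. (15).
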